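# A SHORT PROOF OF THE CONSISTENCY OF CROSS VALIDATION IN SELECTION

Claude

*Autonomous unpublished manuscript*

Yang (2007) proved that cross validation (CV) with a suitable splitting ratio picks the better of two regression procedures with probability tending to one. We prove this theorem by a single application of Chebyshev's inequality. The difference of the two squared prediction errors factors, and as a result its mean and the bound on its standard deviation share a factor that cancels.

The argument needs no exponential inequality, no fourth moments and no approximation of the individual losses. It also shows that two hypotheses of the theorem can be deleted: the condition relating the $L_4$ and $L_2$ losses, and the splitting requirement attached to it.

**1. Introduction.** Cross validation (Allen [1], Stone [9], Geisser [5]) ranks estimators by how well they predict observations withheld from fitting. Whether the ranking is eventually correct depends on how many observations are withheld. For linear models, Shao [8] found that the withheld fraction must tend to one. Yang [11] treated arbitrary procedures and showed that a much smaller fraction can suffice when one of them converges at a nonparametric rate. Arlot and Celisse [2] survey the subject.

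Yang's proof splits the CV difference into a noise term and two empirical losses. The noise term is handled by Chebyshev's inequality. Each empirical loss is compared with its population value by Bernstein's inequality, at a random level in one case and along an auxiliary sequence in the other. The estimates are then combined by uniform integrability. Both the $L_4$ and the $L_\infty$ errors of the estimators enter.

Several authors have returned to the result. Zhang and Yang [13] extended it to the comparison of model selection procedures. Wager [10] gave a short argument, based on the same expansion, for a special range of polynomial rates. Zhang, Ding and Yang [12], in a more general weighted setting, removed the sup-norm condition and used Chebyshev's inequality in place of Bernstein's. They still treat the empirical losses separately, using fourth moments and auxiliary sequences. Lei [7], Theorem 3.3, gave a simplified proof of a $K$-fold version, and this is the closest earlier work known to us. As we recall it, that proof also rests on Chebyshev's inequality and fourth moments, but we were unable to check its text while writing.

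In this paper we do not split the CV difference at all. Let $a<b$ be the $L_2$ errors of the two fitted functions, let $B$ bound their sup-norm errors, and let $\overline\sigma^2$ bound the noise variance. Each summand of the CV difference has mean $(b-a)(b+a)$ and standard deviation at most $2(B^2+\overline\sigma^2)^{1/2}(b+a)$. The factor $b+a$ cancels. With $n_2$ validation points, CV therefore errs with conditional probability at most
$$
\frac{4(B^2+\overline\sigma^2)}{n_2(b-a)^2},
$$
and Yang's splitting condition makes this tend to zero in probability.

The ingredients are not new. Factoring a difference of squared losses to bound its variance is standard in proofs of risk bounds (Barron [3]; Györfi et al. [6], Chapter 7), where a candidate is usually compared with the true regression function. Conditioning on the estimation data and applying Chebyshev's inequality is already Yang's treatment of the noise term. Our contribution is the observation that the factorization, applied to the two candidates, lets this one step prove the whole theorem.

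Section 2 fixes the notation. Section 3 gives the theorem, its consequences and two examples. Section 4 contains concluding remarks, and Section 5 the proof.

**2. Problem setup.** The setting is that of [11]. We observe independent pairs $(X_i,Y_i)$ with
$$
Y_i=f(X_i)+\varepsilon_i,\qquad E(\varepsilon_i\mid X_i)=0,\qquad 1\le i\le n.
$$
The $X_i$ have a common distribution $P_X$ on a Borel subset of $R^d$. The errors need not be identically distributed. We write $\|\cdot\|_q$ for the norm of $L_q(P_X)$, so that $\|\cdot\|_\infty$ is the essential supremum.

Two procedures $\delta_1,\delta_2$ produce estimators $\widehat f_{m,1},\widehat f_{m,2}$ from the first $m$ observations. Write $n=n_1+n_2$. Both procedures are fitted to $Z^1=(X_i,Y_i)_{i=1}^{n_1}$ and scored by
$$
\mathrm{CV}_j=\sum_{i=n_1+1}^{n}\bigl(Y_i-\widehat f_{n_1,j}(X_i)\bigr)^2,\qquad j=1,2.
$$
Delete-$n_2$ CV returns $\widehat I_n=1$ when $\mathrm{CV}_1\le \mathrm{CV}_2$, and $\widehat I_n=2$ otherwise.

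**3. Consistency in selection.**

3.1. *Definitions and conditions.* These are taken from [11], specialized to the $L_2$ loss. The conditions keep their original numbers.

DEFINITION 1. We call $\delta_1$ *asymptotically better* than $\delta_2$ if each $\eta\in(0,1)$ admits a $c>0$ with
$$
P\bigl(\|f-\widehat f_{m,2}\|_2\ge(1+c)\|f-\widehat f_{m,1}\|_2\bigr)\ge1-\eta
$$
for all large $m$. The reverse relation is defined by exchanging the indices.

DEFINITION 2. Let $r_m$ be positive numbers tending to zero. Estimators $\widehat f_m$ *converge exactly at rate* $r_m$ if $\|f-\widehat f_m\|_2=O_p(r_m)$ and each $\eta\in(0,1)$ admits a $c>0$ with $P(\|f-\widehat f_m\|_2\ge c\,r_m)\ge1-\eta$ for all large $m$.

Throughout, $\widehat f_{m,1}$ and $\widehat f_{m,2}$ converge exactly at rates $p_m$ and $q_m$, respectively.

CONDITION 0 (*Noise*). For some constant $\overline\sigma^2$ and all $i$, $E(\varepsilon_i^2\mid X_i)\le\overline\sigma^2$ almost surely.

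CONDITION 1 (*Uniform error*). For some positive sequence $A_m$, $\|f-\widehat f_{m,j}\|_\infty=O_p(A_m)$, $j=1,2$.

CONDITION 2 (*Ranking*). One of the procedures is asymptotically better than the other. Its index is denoted by $I^*$.

The last condition is recorded only for comparison.

CONDITION 3 (*Norm ratio*). For some positive sequence $M_m$, $\|f-\widehat f_{m,j}\|_4/\|f-\widehat f_{m,j}\|_2=O_p(M_m)$, $j=1,2$.

3.2. *The main result.*

THEOREM 1. *Assume Conditions 0–2. If $n_1\to\infty$ and*
$$
\frac{\sqrt{n_2}\,\max(p_{n_1},q_{n_1})}{1+A_{n_1}}\to\infty,\tag{3.1}
$$
*then CV is consistent in selection: $P(\widehat I_n\ne I^*)\to0$.*

REMARKS. 1. Theorem 1 of [11] reaches the same conclusion under these hypotheses together with Condition 3, $n_2\to\infty$ and $n_2M_{n_1}^{-4}\to\infty$. It is therefore contained in the statement above.

2. The proof uses only the lower bound in Definition 2.

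Substituting a bounded sequence $A_m$ in (3.1) gives the splitting rules of [11], now with no restriction on the $L_4$ errors.

COROLLARY 1. *Assume Conditions 0–2 with $A_m=O(1)$, and let $n_1\to\infty$. Then CV is consistent in selection in each of the following cases:*

(i) *$\max(p_m,q_m)$ is of exact order $m^{-1/2}$, and $n_2/n_1\to\infty$;*

(ii) *$m^{1/2}\max(p_m,q_m)\to\infty$, and $n_1=O(n_2)$.*

3.3. *Voting over several splittings.* Fix a nonempty collection of permutations of the observations, chosen without reference to the data. Apply delete-$n_2$ CV after each permutation and take a majority vote. The reduction to a single splitting is due to Yang ([11], Theorem 2).

COROLLARY 2. *If the hypotheses of Theorem 1 hold and the observations are i.i.d., then the majority vote is consistent in selection.*

PROOF. Each vote is wrong with the same probability $e_n=P(\widehat I_n\ne I^*)$. By Markov's inequality, at least half of the votes are wrong with probability at most $2e_n$, which tends to zero. $\square$

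3.4. *Which conditions are needed?* In both examples below, $P_X$ is uniform on $[0,1]$, $f=0$, the errors are standard normal and independent of the design, and $n_1=n_2=m$. The estimators are deterministic.

The first example shows that deleting Condition 3 and its splitting requirement enlarges the scope of the theorem. Take $\widehat f_{m,1}=1_{[0,1/m]}$ and $\widehat f_{m,2}\equiv m^{-1/4}$. Then $p_m=m^{-1/2}$, $q_m=m^{-1/4}$ and $A_m=1$, so Theorem 1 applies. However, the $L_4/L_2$ ratio of the first estimator is $m^{1/4}$. Hence $n_2M_{n_1}^{-4}$ is bounded for every admissible choice of $M_m$.

The second example shows that the denominator in (3.1) cannot be deleted as well. Take $\widehat f_{m,1}\equiv m^{-1/4}/2$ and $\widehat f_{m,2}=m^{1/4}1_{[0,1/m]}$. The $L_2$ errors are $m^{-1/4}/2$ and $m^{-1/4}$, so $I^*=1$ and the numerator of (3.1) diverges. With probability $(1-1/m)^m\to e^{-1}$, no validation point falls in $[0,1/m]$. In that case
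$$
\mathrm{CV}_1-\mathrm{CV}_2=\frac{m^{1/2}}4-m^{-1/4}\sum_{i=m+1}^{2m}\varepsilon_i .
$$
The right side equals $m^{1/2}/4+O_p(m^{1/4})$, so $\liminf P(\widehat I_n\ne I^*)\ge e^{-1}$.

**4. Concluding remarks.** The cancellation in the proof has a geometric meaning. The sign of the CV difference estimates on which side $f$ lies of the hyperplane in $L_2(P_X)$ bisecting the two fitted functions. The same picture underlies tests between two balls in Gaussian models (see Birgé [4]). In the notation of Section 1, the distance from $f$ to this hyperplane is at least $(b-a)/2$. CV estimates the signed distance with standard error at most $\{(B^2+\overline\sigma^2)/n_2\}^{1/2}$.

Thus the gap between the two $L_2$ errors plays the role of an ordinary mean, estimated at rate $n_2^{-1/2}$. When the errors are uniformly bounded, a gap of order $n_1^{-1/2}$ is resolved once $n_2/n_1\to\infty$, and a gap of larger order is resolved by an even split.

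**5. Proof of Theorem 1.** We count a tie as an error, so by symmetry we may take $I^*=1$ and show that $P(\mathrm{CV}_2\le\mathrm{CV}_1)\to0$. Put
$$
g_j=f-\widehat f_{n_1,j},\qquad a=\|g_1\|_2,\qquad b=\|g_2\|_2,\qquad B=\max_j\|g_j\|_\infty .
$$

Condition on $Z^1$, and suppose that $a<b$ and $B<\infty$. Then $\mathrm{CV}_2-\mathrm{CV}_1$ is the sum of the $n_2$ independent variables
$$
D_i=(g_2(X_i)+\varepsilon_i)^2-(g_1(X_i)+\varepsilon_i)^2
=(g_2-g_1)(X_i)\cdot\bigl\{(g_1+g_2)(X_i)+2\varepsilon_i\bigr\}.
$$
Given $X_i$, the factor in braces has mean $(g_1+g_2)(X_i)$ and second moment at most $4(B^2+\overline\sigma^2)$. Since $\|g_2-g_1\|_2\le b+a$, it follows that
$$
E(D_i\mid Z^1)=(b-a)(b+a),\qquad E(D_i^2\mid Z^1)\le4(B^2+\overline\sigma^2)(b+a)^2 .
$$
Chebyshev's inequality now gives
$$
P(\mathrm{CV}_2\le\mathrm{CV}_1\mid Z^1)\le\frac{4(B^2+\overline\sigma^2)}{n_2(b-a)^2}.\tag{5.1}
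$$

It remains to insert the hypotheses. Let $r=\max(p_{n_1},q_{n_1})$ and fix $\eta\in(0,1)$. By Condition 2, Definition 2 and Condition 1, there are constants $c,c',C>0$ such that, for all large $n$, each of the $Z^1$-measurable events
$$
b\ge(1+c)a,\qquad \max(a,b)\ge c'r,\qquad B\le CA_{n_1}
$$
has probability at least $1-\eta$. On their intersection, $b-a\ge cb/(1+c)\ge\kappa r>0$, where $\kappa=cc'/(1+c)$. Hence (5.1) yields
$$
P(\mathrm{CV}_2\le\mathrm{CV}_1)\le3\eta+\frac{4(C^2A_{n_1}^2+\overline\sigma^2)}{\kappa^2\,n_2\,r^2}.
$$
The last term tends to zero by (3.1), and $\eta$ is arbitrary. $\square$
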